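\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\mcl}[1]{\mathcal{#1}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\Ub}{U_{\rm bar}}
\newcommand{\Ur}{U_{\rm res}}
\newcommand{\Vb}{\mbb V_{\rm b}}
\newcommand{\Vf}{\mbb V_{\rm f}}

\begin{document}

\title{Hidden Symmetries and Their Breaking in Tensionless AdS$_3$ String Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the R-R deformation of $\text{Sym}^N(\mbb T^4)$ at second order in the coupling. For every finite twist $w$ we construct two hidden symmetries of the planar anomalous dimension matrix of $1/4$-BPS states: a unitary group that rotates the $\mcl N=4$ primaries of the covering theory, and a triplet of bilocal charges. They lead to an explicit upper bound on the number of distinct eigenvalues. In the two sectors that Gaberdiel, Nairz and Peng diagonalized numerically at $w=11$, the bound is $2{,}034$ and $1{,}074$, exactly the numbers they found. We then show analytically that $1/N$ corrections split a degenerate planar level for every $w\geq4$, and we find a tower of states whose degeneracy survives at all $N$.
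\end{abstract}

\maketitle

\section{Introduction}

A planar holographic theory often has more degenerate levels than its manifest symmetries require. Such degeneracies point to hidden conserved charges, and their fate at order $1/N$ is a first measure of how string interactions destroy integrability. To make this quantitative, one needs to know the charges.

The symmetric orbifold $\text{Sym}^N(\mbb T^4)$, dual to tensionless strings on $\text{AdS}_3\times{\rm S}^3\times\mbb T^4$ \cite{EGG}, is a good place to look for them. After the deformation by R-R flux, its planar magnons have an integrable S-matrix at large twist $w$ \cite{GGN}. At finite $w$, states with different magnon numbers mix, and the spectrum has been studied by computer \cite{GLN}. Gaberdiel, Nairz and Peng (GNP) reached $w=11$ \cite{GNP,GNP2}. They found only $2{,}034$ distinct planar eigenvalues in a sector of $10{,}472$ states, and $1{,}074$ in a sector of $5{,}498$. They took this as evidence of a hidden symmetry, and observed that non-planar terms split the degenerate levels with signs of level repulsion. Related numerical results appear in \cite{Zhang,BZ}, and the exact $N$ dependence is known in sectors of low dimension \cite{BGR,CZ}. To our knowledge the symmetry has not been identified.

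In this letter we identify it for arbitrary $w$, without numerical diagonalization. It has two parts. Together with two families of eigenvalues that we find in closed form, they account for every planar degeneracy reported by GNP. We also establish non-planar splitting at all twists $w\geq 4$, including the mixing with two-cycle states, and show that some degeneracies are never lifted.

Both parts have precedents. The first extends to all twisted sectors and all descendants the observation of Guo, Hughes, Mathur and Mehta that the lift of an untwisted single-copy primary depends only on its dimension \cite{GHMM}. The second is modeled on the $\mathfrak{psu}(1,1|2)$ sector of $\mcl N=4$ SYM, where Beisert and Zwiebel explained a $\mathbf 2^{\otimes M}$ degeneracy by a bilocal $\su$ generator \cite{BeZw}. Our charge has the familiar form of a level-one Yangian generator \cite{DNW}. Since there is no spin chain, we prove its conservation on the covering surface.

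\section{$\text{Sym}^N(\mbb T^4)$ and its deformed supercharges}

We use the free fields of \cite{GNP} at zero momentum and winding,
\begin{equation}
\bar\alpha^i(x)\alpha^j(y)\sim\frac{\epsilon^{ij}}{(x-y)^2}\,,\qquad
\bar\psi^a(x)\psi^b(y)\sim\frac{\epsilon^{ab}}{x-y}\,,\qquad
G^{ai}=\bar\alpha^i\psi^a+\alpha^i\bar\psi^a\,,
\end{equation}
with $\epsilon^{12}=\epsilon^{+-}=1$. The R-symmetry acts on $a=\pm$. The index $i$ is a doublet of $\su_{\rm res}$, with generators $\vec R$ and charge $\Ur=1$ for $i=1$. Unbarred ($\Ub=1$) and barred fields form doublets of $\su_{\rm bar}$, which commutes with the supercurrents. We have
\begin{equation}\label{alg}
\{G^{+i}_r,G^{-j}_s\}=\epsilon^{ji}\Big[L_{r+s}+(r-s)K^3_{r+s}+\tfrac c6\big(r^2-\tfrac14\big)\delta_{r+s,0}\Big]\,,
\end{equation}
and two supercurrents with the same index $i$ have a regular OPE. On a $w$-cycle, fractional modes are integrals over all $w$ sheets, so that $r\in\frac12+\frac1w\mbb Z$ and $c=6w$.

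\subsection{Anomalous dimensions of $1/4$-BPS states}

Write $\mcl C=L_0-K^3_0$, $J=2K^3_0$ and $\tilde J=2\tilde K^3_0$, and let $\ket w$ be the BPS state with $J=\tilde J=w-1$. We allow arbitrary left-moving excitations. The right-movers of each $w$-cycle are in one of four BPS states, with $\tilde J=w-1,w,w,w+1$, which we call bottom, middle and top. These are $\su_{\rm res}$ singlets, and $\Ub$ always denotes the left-moving charge.

Let $\sigma^+$ be the left-moving part of $\ket2$, and put $\sigma^-=K_0^-\sigma^+$ and $\Phi^i=G^{-i}_{-1/2}\sigma^+$. At first order in the coupling $g$, the right-moving supercharges act as $Q^i=\lambda\,\Phi^i(1)\tilde\sigma^+(1)$, with $\lambda\propto g$, between such states of equal $L_0$. The second-order anomalous dimension matrix $\tilde\gamma$ is given by
\begin{equation}\label{QQ}
\{Q^i,Q^j\}=0\,,\qquad \{Q^i,Q^{j\dagger}\}=\delta^{ij}\,\tilde\gamma\,.
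\end{equation}
The $Q^i$ (anti)commute with the left-moving $\mcl N=4$ generators and with the fermions summed over all copies. These standard facts \cite{GN,GM,HS} are our starting point. We measure $\tilde\gamma$ in units of $|\lambda|^2/[2(N-1)]$, for unit-normalized twist fields.

The sectors of GNP consist of the single-cycle states with
\begin{equation}
(\mcl C,J,\tilde J,\Ub,\Ur)=
\begin{cases}(1,\,w-1,\,w-1,\,2,\,2) & \text{for } \Vb\,,\\ (1,\,w-3,\,w-1,\,2,\,0) & \text{for } \Vf\,.\end{cases}
\end{equation}
They contain bottom states of twist $w$ and top states of twist $w-2$. The middle states decouple, since they carry right-moving bar charge.

\subsection{$1/N$ expansion and the covering theory}

At fixed charges,
\begin{equation}\label{exp}
\tilde\gamma=\tilde\gamma_0+N^{-1/2}\,\tilde\gamma_{1/2}+\mcl O(1/N)\,,
\end{equation}
where $\tilde\gamma_0$ preserves the number of non-vacuum cycles and $\tilde\gamma_{1/2}$ changes it by one. In the planar limit a cycle can only absorb or emit a vacuum copy. Let $A^i$ be the left-moving part of the absorption amplitude, which raises $w$ by one. Then the planar $Q^i$ is a combination of $A^i$ and $\epsilon^{ij}A^{j\dagger}$, with coefficients that depend only on $w$ and the right-moving state.

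The covering map identifies the left-moving states of a $w$-cycle with the NS Fock space $\mbb F$ of a single $\mbb T^4$, sending $\ket w$ to $\ket0$. We put hats on the $c=6$ generators acting on $\mbb F$. A state has \emph{grade} $\hat L_0-\hat K^3_0=w\,\mcl C$ and \emph{charge} $\kappa=2\hat K^3_0=J-w+1$. Under the hatted algebra,
\begin{equation}\label{dec}
\mbb F=(\text{short modules})\ \oplus\ \bigoplus_{p\geq1}\mbb L_p\otimes\mbb M_p\,,
\end{equation}
where $\mbb L_p$ is the long module of weight $p$ \cite{ET} and $\mbb M_p$ is the space of its primaries. The short modules have $|\Ub|\leq1$, so they do not meet $\Vb$ or $\Vf$.

\section{Planar symmetries at finite $w$}

The vacuum copy lifts to the identity, and $\Phi^i$ lifts to a supercurrent. Hence $A^i$ is built from hatted $\mcl N=4$ generators alone, as Eq.~(\ref{A}) shows explicitly, and it acts as the identity on each $\mbb M_p$. The first symmetry follows:
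\begin{equation}\label{sym1}
\Big[\,\tilde\gamma_0\,,\ \prod_{p}{\rm U}(\mbb M_p)\Big]=0\,.
\end{equation}
This part of the degeneracy is kinematical and says nothing about integrability.

The second symmetry acts inside $\mbb L_p$. Let $\vec B$ be the hermitian $\su_{\rm res}$ triplet with lowest component
\begin{equation}\label{B}
B^-=\frac1w\sum_{r\neq\pm1/2}\frac{G^{+2}_r\,G^{-2}_{-r}}{r^2-\frac14}\,,\qquad r\in\tfrac12+\tfrac1w\mbb Z\,.
\end{equation}
The two factors anticommute, so the sum is finite on every state. Let $\Pi$ project onto the global primaries, the states annihilated by all $G^{ai}_{1/2}$. We prove in the appendix that, for every $w$ and $\mcl C$,
\begin{equation}\label{sym2}
\vec{\mcl Y}=\Pi\,(\vec B-\vec R)\,\Pi\qquad\text{satisfies}\qquad
[\vec{\mcl Y},A^i]=[\vec{\mcl Y},A^{i\dagger}]=[\vec{\mcl Y},\tilde\gamma_0]=0\,.
\end{equation}

For $\mcl C=1$ the resulting multiplets have a simple description. Consider bosonic modes of grade $m\geq1$, fermionic doublets of charge $+1$ and grade $m\geq1$, and fermionic doublets of charge $-1$ and grade $m\geq2$. A \emph{pattern} assigns an occupation number to each bosonic mode, and one of $0,1,2$ to each doublet. The number $\mu(n,\kappa)$ of patterns with total grade $n$ and charge $\kappa$ is generated by
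\begin{equation}\label{mu}
\sum_{n,\kappa}\mu(n,\kappa)\,q^ny^\kappa=\prod_{m\geq1}
\frac{(1+yq^m+y^2q^{2m})(1+y^{-1}q^{m+1}+y^{-2}q^{2m+2})}{1-q^m}\,.
\end{equation}
The bottom and top states in long modules fall into multiplets on which $\tilde\gamma_0$ is constant. There is one multiplet for each $p$, each pattern and each sign $\pm$. If the pattern has $M$ singly occupied doublets and $v=p+n$, the lowest states of the multiplet form
\begin{equation}\label{mult}
\mbb M_p\otimes\mathbf 2^{\otimes M}\qquad\text{with}\qquad J=v-1+\kappa\,,\quad \tilde J=v\pm1\,.
\end{equation}
The other states are obtained by acting with the doublets $G^{+i}_{-1/2}$ and $Q^i$. The eigenvalues for the two signs obey $v\,\epsilon_-=(v+2)\,\epsilon_+$. For two of the lowest patterns we find
\begin{equation}\label{ev}
(n,\kappa)=(0,0):\quad \epsilon_-=1\,,\ \ \epsilon_+=\frac v{v+2}\,;\qquad\qquad
(n,\kappa)=(2,-1):\quad \epsilon_+=\frac{v-1}{v+1}\,.
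\end{equation}

\section{Counting the planar levels}

The space $\mbb M_2$ has no state with $\Ub=2$, and the only such state in $\mbb M_1$ is an $\su_{\rm res}$ singlet, see Eq.~(\ref{Mp}). Setting $d=\tilde J-v$, the number of multiplets that can reach charges $(J,\tilde J)$ with $\Ub=2$ is therefore
\begin{equation}\label{D}
D(J,\tilde J)=\sum_{p\geq1,\ p\neq2}\ \sum_{d=-1}^{3}(1+\delta_{d,1})\sum_{|\kappa-(J-\tilde J+d)|\leq1}\mu(\tilde J-d-p,\kappa)\,.
\end{equation}
A multiplet with $p=1$, $M=0$ and $d$ odd contributes only an $\su_{\rm res}$ singlet, and so misses $\Vb$. Let $\mu_0$ count the patterns with $M=0$; it is generated by (\ref{mu}) without the middle terms of the numerator. The number of these multiplets is
\begin{equation}
D_0=\sum_{d=-1,1,3}(1+\delta_{d,1})\sum_{\kappa=d\pm1}\mu_0(w-2-d,\kappa)\,.
\end{equation}

Finally, (\ref{ev}) gives two coincidences in each sector. In $\Vb$ the value $\epsilon_-=1$ occurs for $v=w,w-1,w-2$. In $\Vf$ the values $\epsilon_+$ of the first pattern at $v=w-4,w-3$ equal those of the second at $v=w-3,w-2$. For $w\geq8$ all these multiplets have $p\geq3$, and the numbers of distinct eigenvalues obey
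\begin{equation}\label{bound}
\#\,\text{spec}\,\tilde\gamma_0\big|_{\Vb}\leq D(w-1,w-1)-D_0-2\,,\qquad
\#\,\text{spec}\,\tilde\gamma_0\big|_{\Vf}\leq D(w-3,w-1)-2\,.
\end{equation}

At $w=11$ the right-hand sides are
\begin{equation}\label{match}
2{,}208-172-2=2{,}034\,,\qquad\qquad 1{,}076-2=1{,}074\,.
\end{equation}
These are the numbers found by GNP. Their data thus saturate the bound and leave no room for any further degeneracy. At large $w$, Eq.~(\ref{mu}) has effective central charge $1+2\cdot\frac23=\frac73$. Up to powers of $w$, there are then at most $\exp(\frac\pi3\sqrt{14w})$ distinct eigenvalues among $\exp(2\pi\sqrt w)$ states.

\section{Non-planar splitting}

At order $1/N$ a string can emit a BPS cycle that carries a free fermion, and this process does not respect (\ref{sym1}). To see its effect on the spectrum, consider two elements of $\mbb M_w$,
\begin{align}
\Omega_1&\propto\psi^+_{-1/2}\psi^-_{-1/2}\,(\alpha^1_{-1})^{w-1}\ket0\,,\nonumber\\
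\Omega_2&\propto\psi^+_{-1/2}\psi^-_{-1/2}\,\big(\alpha^1_{-2}\alpha^2_{-1}-\alpha^2_{-2}\alpha^1_{-1}-2\psi^+_{-3/2}\psi^-_{-3/2}\big)(\alpha^1_{-1})^{w-4}\ket0\qquad(w\geq4)\,.\label{Om}
\end{align}
Let $\phi_1,\phi_2$ be the normalized bottom states of twist $w$ with these lifts. They have the same dimensions and R-charges, and both have planar eigenvalue $1$. For every $w\geq5$, the space $\Vb$ contains members of supermultiplets of both types.

The eigenvalue of the first supermultiplet receives no correction at all. More precisely,
\begin{equation}\label{exact}
\tilde\gamma\,(\alpha^1_{-1/w})^w\ket w=(\alpha^1_{-1/w})^w\ket w\qquad\text{for all } 2\leq w\leq N\,,
\end{equation}
and at large $N$ this state is the descendant $G^{+1}_{-1/2}Q^1\phi_1$ of the state $\phi_1$ of twist $w-1$. Supermultiplets of different twist therefore remain degenerate at finite $N$. The lowest case agrees with the tables of \cite{Zhang}, where the twist-two states with spins $(\frac32,\frac12)$ have the same lift as the untwisted currents, both at $N=3$ and at $N=\infty$.

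The second state does move. Let $\theta=N^{-1/2}\sum_{\rm copies}\bar\psi^-_{1/2}$, and let $\phi_2'$ be the normalized projection of $\phi_2$ onto $\ker\theta$, so that $\phi_2'\to\phi_2$ at large $N$. Let $\mathsf P$ project onto the eigenstates of the full $\tilde\gamma$, multi-cycle states included, whose eigenvalues tend to $1$. At any fixed $w\geq4$,
\begin{equation}\label{split}
\|(1-\mathsf P)\phi_2'\|=\mcl O(1/N)\,,\qquad
\bra{\phi_2'}\mathsf P\tilde\gamma\,\mathsf P\ket{\phi_2'}=1-\frac{4}{(w-1)N}+\mcl O(1/N^2)\,.
\end{equation}
Comparing with (\ref{exact}), the planar level splits by at least $4/[(w-1)N]$ at leading order.

\section{Level spacing statistics}

These results bear on the spectral statistics in three ways. First, the labels $(p,n,\kappa,\pm)$ are conserved, so the distinct planar eigenvalues are a union of the spectra of many separate matrices. At $w=11$ none of these supplies more than $205$ values. Such superpositions tend to look Poissonian even when the blocks are not integrable \cite{Guhr}, so (\ref{sym2}) is the more direct evidence for integrability.

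Second, $\tilde\gamma$ commutes with $\su_{\rm bar}\oplus\su_{\rm res}$ at all $N$, while $\Vb$ and $\Vf$ fix only the Cartan charges. By (\ref{mult}), a large planar eigenspace contains several spins, and levels of different spin have no reason to repel. This may contribute to the intermediate gap ratio that GNP found in $\Vb$. We have not shown that it does, and the same remark applies to $\Vf$, where their ratio is close to the GOE value.

Third, the single-cycle block of $\tilde\gamma$ does not give the whole $1/N$ correction, because $\tilde\gamma_{1/2}$ contributes at the same order. For $\phi_2$ that block alone gives the coefficient $-4w/(w-1)^2$, instead of $-4/(w-1)$.

\section{Discussion}

We have shown that the planar degeneracies at finite twist come from the $\mcl N=4$ structure of the covering theory and from an exactly conserved bilocal charge. String splitting breaks the first of these symmetries at every twist $w\geq4$.

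Our results hold at order $g^2$, for states that are BPS on the right. We have not constructed a complete set of commuting charges, nor proved that the split levels obey random-matrix statistics. Equality in (\ref{bound}) is known only at $w=11$, from the data of GNP. It would be natural to look for analogues of (\ref{B}) for the remaining generators of $\mathfrak{psu}(1,1|2)$, and for Bethe equations whose solutions are labeled by our patterns.

\begin{center}\large\textbf{Appendix: Orbifold Calculation}\end{center}

Here we obtain the transition amplitudes and then prove Eqs.~(\ref{sym2}), (\ref{exact}) and (\ref{split}). Overall phases of amplitudes play no role and are dropped.

\section{Transition amplitudes}

\subsection{Lifting of states}

We lift $\psi^+,\bar\psi^+$ as functions and all other free fields as one-forms. The conditions defining $\ket w$ then say that the lifted fields are regular, so $\ket w$ lifts to $\ket0$. Comparing modes gives
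\begin{equation}\label{lift}
G^{+i}_{-\frac12+\frac mw}=\hat G^{+i}_{m-\frac12}\,,\qquad
G^{-i}_{\frac12+\frac mw}=\frac1w\,\hat G^{-i}_{m+\frac12}\,,\qquad
\|\phi\|^2=w^{-\kappa}\,\|\hat\phi\|^2\,.
\end{equation}
Changes of coordinate are generated by $T_n=\hat L_n-(n+1)\hat K^3_n$, which have zero central charge.

The joining of an $l$-cycle and a $k$-cycle is covered by $x=\Gamma(z)\propto z^l(z-z_*)^k$, with $z_*=(l+k)/l$ and $\Gamma(1)=1$. The free-field Ward identities fix the amplitude up to a constant, and $\sigma^+$ lifts to the identity. So $\sigma^+(1)$ is proportional to the three-point vertex of the lifted states, with local coordinates given by the appropriate roots of $\Gamma$. The constant is $\sqrt{(l+k)/(2lk)}$ for each chirality \cite{LM,CHMT}. Replacing $\sigma^+$ by $\Phi^i$ inserts $\hat G^{-i}(1)/\Gamma''(1)$.

There are $lk$ transpositions that join the two cycles. Normalizing the $S_N$-invariant states and the twist field gives further factors $\sqrt{(l+k)/(lk)}$ and $\binom N2^{-1/2}$. In our units the squared amplitude is thus multiplied by $4lk(l+k)/N$. If the $k$-cycle is a vacuum copy, it is also multiplied by the number of such copies.

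\subsection{Right-movers}

By (\ref{lift}), $\tilde\sigma^+$ joins a vacuum copy to the bottom, middle and top states of a $w$-cycle with amplitudes in the ratio $1:\sqrt{w/(w+1)}:w/(w+1)$.

When a bottom state splits, $\tilde\sigma^-$ produces two bottom states, with squared amplitude $(l+k)/(2lk)$. The BPS state produced by $\tilde\sigma^+$ has two more fermions. It is annihilated by the total fermion modes of index $\frac12$, so both fermions occupy the relative mode, whose weight on the $l$-cycle is $k/(l+k)$. The operator $\tilde K^-_1$ maps this state to the previous one and preserves its norm. The two splittings therefore have equal probability, and in the second the $k$-cycle is in its bottom state with probability $k^2/(l+k)^2$.

\subsection{Planar supercharge}

For absorption of a vacuum copy, $\Gamma=z^w(w+1-wz)$ and $\Gamma''(1)=-w(w+1)$. The leading coefficients of $\Gamma$ at $0$ and $\infty$ give the scale factor $(w/(w+1))^{\mcl C}$. Collecting the factors for a middle state, we obtain
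\begin{equation}\label{A}
A^i=\frac1{w+1}\Big(\frac w{w+1}\Big)^{\mcl C-1}\,U_\infty\,\hat G^{-i}(1)\,U_0\,,
\end{equation}
projected onto grade $(w+1)\mcl C$. Here $U_0=\exp\sum_{n>0}u_nT_n$ and $U_\infty=\exp\sum_{n<0}u_nT_n$ implement the local coordinates $z(1-z/z_*)^{1/w}$ and $z(1-z_*/z)^{1/(w+1)}$. Each $u_n$ is rational in $w$ and of order $1/w$.

On bottom, middle and top states of twist $w$, the planar $Q^i$ acts as
\begin{equation}\label{Qpl}
\sqrt{\tfrac{w+1}w}\,A^i\,,\qquad A^i\,,\qquad \sqrt{\tfrac w{w+1}}\,A^i\,.
\end{equation}
The only other term allowed by $\tilde J$ is a multiple of $\epsilon^{ij}A^{j\dagger}$ that takes a bottom state of twist $w$ to a top state of twist $w-1$. The middle states are thus closed under $Q^i$ and $Q^{i\dagger}$, and (\ref{QQ}) implies
\begin{equation}\label{AA}
\{A^i,A^j\}=0\,,\qquad\{A^i,A^{j\dagger}\}=\delta^{ij}H
\end{equation}
for an operator $H$ on the left-movers. Since the vacuum is invariant under the global superconformal algebra, $A^i$ commutes with $\Pi$.

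\section{Conservation of the bilocal charge}

\subsection{A residue identity}

Let $\omega$ be a finite sum of tensor products of rational one-forms in $z_1$ and $z_2$, with poles only at $e=0,1,\infty$. In a local coordinate $t$ at $e$, write $\omega=\sum\omega_{mn}t_1^{m-1}t_2^{n-1}dt_1dt_2$ and set $S_e=\sum_{m\neq0}\omega_{m,-m}/m$. Suppose that the residues of $\omega$ at $z_2=e$ and at $z_1=e$ are $d\rho_e$ and $d\rho'_e$, for rational functions with $\sum_e\rho_e=\sum_e\rho_e'=0$. Then
\begin{equation}\label{rec}
\sum_eS_e=\sum_e\,[\rho_e'-\rho_e]_e\,,
\end{equation}
where $[\,\cdot\,]_e$ is the constant term in $t$.

Indeed, all double residues vanish, so $\omega$ is a sum of terms $df\otimes\beta$ and $\beta\otimes df$ with $f$ rational. For the first type, $S_e=\text{Res}_e(f\beta)-[f]_e\,\text{Res}_e\beta$ and we may take $\rho_e=f\,\text{Res}_e\beta$. The residue theorem then gives (\ref{rec}). The second type has the opposite sign. The $\rho_e$ and $\rho_e'$ are unique up to constants that sum to zero, which do not affect the result.

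\subsection{Ward identity}

Let $\phi$ and $\chi$ be global primaries of equal dimension, with twists $w$ and $w+1$. We write $\langle\cdots\rangle=\bra\chi\cdots\ket\phi$, with the vacuum copy understood, and $G^a=G^{a2}$. From (\ref{alg}) and R-symmetry,
\begin{equation}\label{GPhi}
G^a_{1/2}\Phi^1=\sigma^a,\qquad G^a_{-1/2}\Phi^1=\partial\sigma^a,\qquad
G^a_{-1/2}\sigma^b=-\epsilon^{ab}\Phi^2,\qquad G^a_{r}\sigma^b=0\quad(r\geq0)\,.
\end{equation}
We apply (\ref{rec}) on the covering sphere, with local coordinates given by roots of $x$, $x-1$ and $1/x$, to
\begin{equation}
\omega=(x_1-x_2)\,\big\langle G^+(x_1)\,G^-(x_2)\,\Phi^1(1)\big\rangle\,dx_1dx_2\,.
\end{equation}
This form has no pole at $z_1=z_2$, because the OPE is regular. It has none at $z_*$, where the vacuum sits.

Inserting the mode expansion at a point of twist $w'$ gives the operator $E-B^-$, where $E=\frac1{w'}(G^+_{-1/2}G^-_{1/2}+G^+_{1/2}G^-_{-1/2})$. At infinity the sign is reversed. Since $E$ vanishes on primary bras and kets,
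\begin{equation}
S_0+S_\infty=\big\langle[B^-,\Phi^1(1)]\big\rangle\,.
\end{equation}
At $z=1$, Eq.~(\ref{GPhi}) gives $E\Phi^1=-\Phi^2$. The twist-two sector has no state of dimension below $\frac12$, so only $r=0$ contributes to $B^-\Phi^1$. Using $\Phi^1=-G^{+1}_{-1/2}\sigma^-$,
\begin{equation}
B^-\Phi^1=-2G_0^+G_0^-\Phi^1=-2G^+_0\big(L_{-1/2}-\tfrac12K^3_{-1/2}\big)\sigma^-=-G^+_{-1/2}\sigma^-=\Phi^2\,.
\end{equation}
Hence $S_1=-2\langle\Phi^2\rangle$.

Next let $f=\langle G^+(x)\sigma^-(x_0)\rangle$, which is homogeneous of degree $-2$ in $(x,x_0)$. By (\ref{GPhi}), the insertions $G^-(x_2)dx_2$ and $x_2G^-(x_2)dx_2$ have residues $\partial_{x_0}f$ and $\partial_{x_0}(x_0f)$ at the branch point $x_0=1$. The first has no residue at $\infty$ and the second has none at $0$, since $\chi$ and $\phi$ are primary. The residue theorem and $\partial_{x_0}f=-2f-x\partial_xf$ then give
\begin{equation}
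\rho_0=x^2f\,,\qquad\rho_\infty=-xf\,,\qquad\rho_1=x(1-x)f\,.
\end{equation}
The constant terms of $\rho_0$ and $\rho_\infty$ involve $G^+_{1/2}\ket\phi$ and $\bra\chi G^+_{-1/2}$, and vanish. The remaining one is $[\rho_1]_1=-\frac12\langle G^+_{-1/2}\sigma^-\rangle=\frac12\langle\Phi^2\rangle$. The $\rho_e'$ follow by exchanging $+$ and $-$ in $f$, so $[\rho_1']_1=-\frac12\langle\Phi^2\rangle$.

Equation (\ref{rec}) now reads $\langle[B^-,\Phi^1]\rangle-2\langle\Phi^2\rangle=-\langle\Phi^2\rangle$. Between primaries we thus have $[B^-,A^1]=A^2=[R^-,A^1]$. If $\Phi^1$ is replaced by $\Phi^2$, which is annihilated by $G^a_r$ for $r\geq-\frac12$, then $S_1$ and all residues vanish, and $[B^-,A^2]=0=[R^-,A^2]$. So $\mcl Y^-$ commutes with both $A^i$. Covariance under $\su_{\rm res}$ and hermitian conjugation complete the proof of (\ref{sym2}).

\section{Non-planar matrix elements}

Orbifold invariance makes $\mcl C$ an integer on each cycle. At $\mcl C=1$, exactly one cycle is therefore excited and the others are BPS. Every oscillator except $\psi^+_{-1/2}$ and $\bar\psi^+_{-1/2}$ has grade at least one, so a state of grade $l$ obeys
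\begin{equation}\label{ineq}
\Ur\leq l\,,\qquad \Ub\leq l+1\,.
\end{equation}

\subsection{The uncorrected tower}

Let $X$ be the state in (\ref{exact}), normalized. Its charges $\Ur=w$ and $\tilde J=w-1$ force the excited cycle to have length $w$ and to carry $w$ bosons of grade one. Then $J$ and $\Ub$ show that $X$ is the only state with its charges, so it is an eigenstate.

The same counting gives $Q^1X=0$. It also shows that $Q^{1\dagger}X$ consists of $(\alpha^1_{-1})^{w-1}$ on a $(w-1)$-cycle, with $\psi^+_{-1/2}$ acting either on this cycle or on the other $N-w+1$ copies. The first term is the planar process. It has squared norm $(N-w+1)/N$, because $X\propto G^{+1}_{-1/2}A^1\Omega_1$ has planar eigenvalue $1$. The condition $\theta\,Q^{1\dagger}X=0$ fixes the ratio of the two squared norms to be $(N-w+1):(w-1)$. Their sum is $1$, which proves (\ref{exact}).

\subsection{The diagonal element of $\phi_2$}

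The three terms of $\Omega_2$ have squared norms in the ratio $1:(w-3):2$. Each of $\psi^\pm_{-3/2}$ is therefore occupied with probability $2/w$. With $\mathsf a^i_n=(\alpha^i_{-n})^\dagger$ and $\beta_n=\sum_i\|\mathsf a_n^i\Omega_2\|^2$, we find
\begin{equation}
\beta_1=w-3-\frac2w\,,\qquad\beta_2=\frac{2(w-2)}w\,.
\end{equation}
We evaluate $\bra{\phi_2}\tilde\gamma\ket{\phi_2}=\frac12\sum_i(\|Q^i\phi_2\|^2+\|Q^{i\dagger}\phi_2\|^2)$. Absorption of a vacuum copy contributes $(N-w)/N$.

Now consider splitting into a BPS $k$-cycle and an excited cycle $\chi$ of length $l=w-k$, which must be a global primary. If the $k$-cycle lifts to $1$ or $\hat K^+$, then $\chi$ would lie in $\mbb L_w$ at grade $l<w$, which is impossible. So the $k$-cycle carries one fermion and $\chi$ has $\kappa=0$. By (\ref{ineq}), the fermion is $\psi^+$ and $\chi$ lies in a module with $p\geq w-2$. In particular $k\leq2$.

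We compute the conjugate joining amplitude, writing $\Phi^i(1)$ as the graded commutator of $G^{-i}_{1/2}$ with $\sigma^+(1)$. The bra $\bra{\Omega_2}\hat G^{-i}_{1/2}$ has the lowest grade in its module, so $U_\infty$ drops out. At the origin $U_0\chi=\chi+\frac kwT_1\chi$, which is annihilated by $\hat G^{-i}_{1/2}$. The supercharge therefore turns $\psi^+(z_*)$ into $z_*\alpha^i(z_*)$. The scale factor is $z_*^{-k}$, and (\ref{lift}) supplies $\sqrt k/w$. The left-moving amplitude is thus
\begin{equation}
\frac1{\sqrt{2lw}}\,\bra{\Omega_2}\alpha^i_{-k}+\frac kl\,\alpha^i_{-k-1}T_1\ket\chi\,.
\end{equation}
With the right-moving and combinatorial factors, $Q$ and $Q^\dagger$ each contribute $s_k/(2N)$, where
\begin{equation}
s_2=\frac w{w-2}\,\beta_2=2\,,\qquad
s_1=\frac w{w-1}\sum_i\Big\|\Pi\,\mathsf a_1^i\Omega_2+\frac1{w-1}T_1^\dagger\,\mathsf a^i_2\Omega_2\Big\|^2\,.
\end{equation}

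The state $\mathsf a_2^i\Omega_2$ is an $\mcl N=4$ primary of weight $w-2$. The operator $T_1^\dagger$ maps it to a global primary and multiplies its squared norm by $2(w-1)$. Since $T_1\mathsf a_1^i\Omega_2=-\mathsf a_2^i\Omega_2$, the cross term in $s_1$ cancels the square of the second term. The projector $\Pi$ removes $\frac1{w-1}\sum_{i,j}\|\hat G^{-j}_{1/2}\mathsf a^i_1\Omega_2\|^2=\frac4{w(w-1)}$ from $\beta_1$. Hence
\begin{equation}\label{diag}
s_1=w-2-\frac{4w}{(w-1)^2}\,,\qquad
\bra{\phi_2}\tilde\gamma\ket{\phi_2}=\frac{N-w+s_1+s_2}{N}=1-\frac{4w}{(w-1)^2N}\,.
\end{equation}

\subsection{Mixing with two-cycle states}

The projector $\theta^\dagger\theta$ commutes with the $Q^i$ and has expectation value $w/N$ in $\phi_2$. At leading order, two processes contribute to $\bra{\phi_2}\theta^\dagger\theta\,\tilde\gamma\ket{\phi_2}$. In the first, $\theta$ acts on the joined cycle $\hat G^{-i}_{-1/2}\Omega_2/\sqrt w$, of length $w+1$. Here (\ref{alg}) gives $\frac12\sum_i\|\hat G^{-i}_{-1/2}\bar\psi^-_{1/2}\Omega_2\|^2=w-1-\frac12\beta_1$. In the second, $\theta$ returns an emitted $1$-cycle to the vacuum. This requires its right-movers to be in the bottom state, which has probability $1$ for $Q^\dagger$ and $1/w^2$ for $Q$. Up to $\mcl O(1/N)$,
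\begin{equation}
N\bra{\phi_2}\theta^\dagger\theta\,\tilde\gamma\ket{\phi_2}
=\frac{w+1}w\Big(w-1-\frac{\beta_1}2\Big)+\frac{s_1}2\Big(1+\frac1{w^2}\Big)=w-\frac4{(w-1)^2}\,.
\end{equation}
Combining this with (\ref{diag}) gives $\bra{\phi_2'}\tilde\gamma\ket{\phi_2'}=1-4/[(w-1)N]+\mcl O(1/N^2)$.

It remains to exclude further mixing. By (\ref{exp}), $(1-\mathsf P)\phi_2'=N^{-1/2}\varphi+\mcl O(1/N)$, where $\varphi$ is a two-cycle state orthogonal to the eigenspace $\tilde\gamma_0=1$. It is a global primary with the charges of $\phi_2$. Let its excited and BPS cycles have lengths $l$ and $k$, and let $\tilde f$ be the number of right-moving fermions above the bottom states. This number is even, since the right-moving bar charge vanishes. Then $l+k+\tilde f=w+1$, and $\Ub=w$ requires $l\geq w-2$.
\begin{enumerate}
\item If $l=w$, the BPS cycle is a single copy with only left-moving excitations. This is excluded because $(1-\mathsf P)\phi_2'$ is annihilated by the total modes $\psi^-_{1/2}$, $\bar\psi^-_{1/2}$ and $K^-_1$, which at large $N$ are the annihilation operators for such copies.
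\item If $l=w-1$, then $k=2$ and $\tilde f=0$. By (\ref{ineq}) and the value of $J$, the excited cycle is either an $\mcl N=4$ primary or the image of one under $A^i$. In both cases $\tilde\gamma_0=1$, so this component vanishes.
\item If $l=w-2$, the excited cycle is an $\mcl N=4$ primary with $\Ub=w-1$. Since $\Ub+\Ur+\kappa$ is even on $\mbb F$, this contradicts $\Ur=w-4$.
\end{enumerate}
Thus $\varphi=0$, and (\ref{split}) follows.

\begin{center}\large\textbf{Appendix: Counting Analysis}\end{center}

Here we derive Eqs.~(\ref{mult}), (\ref{ev}) and (\ref{match}). Throughout $\mcl C=1$, so a state of $\mbb L_p$ at grade $p+n$ has twist $p+n$.

\section{Multiplet structure}

A long module has no states with $\mcl C=0$. Its global primaries are therefore the states annihilated by $G^{-i}_{1/2}$, and all other states are obtained from them with $G^{+i}_{-1/2}$. Let $\mbb K(n,\kappa)\subset\mbb L_p$ consist of the global primaries of twist $v=p+n$ and charge $\kappa$ that are annihilated by both $A^{i\dagger}$. The operators $H$, $\vec R$ and $\vec{\mcl Y}$ act on this space.

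Suppose first that $H>0$. By (\ref{AA}), the primaries then form quartets $\phi$, $A^i\phi$, $A^1A^2\phi$, with $\phi$ an eigenvector of $H$ in some $\mbb K(n,\kappa)$. Attaching bottom and top states to a quartet gives eight states, which are closed under $Q^i$ and $Q^{i\dagger}$. The bottom state of $\phi$ is annihilated by the $Q^{i\dagger}$, and the top state of $A^1A^2\phi$ by the $Q^i$. They generate two right-moving multiplets, starting at $\tilde J=v-1$ and $v+1$. By (\ref{Qpl}) their eigenvalues are
\begin{equation}\label{epm}
\epsilon_-=\frac{v+1}v\,H\,,\qquad\epsilon_+=\frac{v+1}{v+2}\,H\,.
\end{equation}

To find the degeneracies of $H$, we vary $p$ at fixed $n$. The $c=6$ algebra has a realization by one boson with background charge and four fermions $\eta^{ai}$ \cite{Mat}. For real momentum $P=\sqrt{p-1/8}$, its Fock space is unitary and has the character of $\mbb L_p$ \cite{ET}, so it equals $\mbb L_p$. In this realization $\hat G^{ai}_r-P\eta^{ai}_r$ and $\hat K^3_m$ are independent of $P$, and $\hat L_{m\neq0}$ is linear in $P$.

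By (\ref{lift}) and (\ref{A}), the operators $A^i$, $A^{i\dagger}$ and $\vec{\mcl Y}$ are then rational in $P$. Equations (\ref{sym2}) and (\ref{AA}) hold for all positive integers $p$, since $\mbb M_p\neq0$ by (\ref{Om}). They therefore hold identically in $P$.

Now let $p\to\infty$. Since $u_nT_n=\mcl O(p^{-1/2})$, we have $A^i\to\eta^{-i}_{-1/2}$ in an orthonormal basis, and $H\to1$. The space $\mbb K(n,\kappa)$ tends to the subspace with no $\eta^{\pm i}_{-1/2}$ excitations. The remaining oscillators are exactly those used to define patterns. Moreover,
\begin{equation}
B^-=\sum_{0<|m|\leq n}\frac{\hat G^{+2}_{m-1/2}\,\hat G^{-2}_{1/2-m}}{m(m-v)}\ \longrightarrow\ \sum_{m\neq0}\frac{R^-_m}m\,,
\end{equation}
where $\vec R_m$ is the $\su_{\rm res}$ spin carried by the conjugate modes $\eta^{+i}_{m-1/2}$, $\eta^{-i}_{1/2-m}$.

Repeated commutators give $\sum_m\vec R_m/m^j$ for all $j\geq1$. The numbers $1/m$ are distinct, so the limits of $\vec R$ and $\vec{\mcl Y}$ generate each $\vec R_m$ separately. The limit of $\mbb K(n,\kappa)$ thus has one irreducible summand $\mathbf 2^{\otimes M}$ for each pattern.

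Choose a sequence $p\to\infty$ along which the spectral projectors of $H$ converge. Their limits commute with every $\vec R_m$. Hence the patterns can be distributed among the eigenspaces of $H$ so that each eigenspace has the $\su_{\rm res}$ content of its patterns. The eigenvalues are algebraic functions of $p$, so this proves (\ref{mult}) for all large $p$.

In each sector of fixed spin, $\tilde\gamma_0$ is an analytic family of hermitian matrices for $p>1/8$. Its eigenvalues are therefore analytic in $p$ \cite{Kato}, and the relations among them extend to all $p\geq1$. No assumption on $H$ is needed at the physical values of $p$.

\section{Exact eigenvalues}

The free-field realization gives the character of $\mbb L_p$,
\begin{equation}\label{chL}
\text{tr}\;q^{\rm grade}\,y^\kappa\,\xi^{\Ur}=\frac{q^p}{\prod_m(1-q^m)^3}\sum_{m_1,m_2\in\mbb Z}(y\xi)^{m_1}(y/\xi)^{m_2}\,q^{[m_1(m_1-1)+m_2(m_2-1)]/2}\,.
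\end{equation}
Let $\chi$ be either the primary $\Omega$ or $\hat G^{-1}_{-3/2}\hat G^{-1}_{-1/2}\Omega$. These have $m_1=0$ and $m_2=\kappa=0,-2$, and their twists are $w=p$ and $w=p+3$.

By (\ref{chL}), $A^1\chi=A^{2\dagger}\chi=0$, and both $\chi$ and $A^2\chi$ have the lowest grade allowed by their charges. So $U_0$ and $U_\infty$ act trivially, and $A^2\chi=\hat G^{-2}_{-1/2}\chi/(w+1)$. Equations (\ref{alg}) and (\ref{lift}) give
\begin{equation}
H=\frac{w+\kappa}{w+1}\Big(\frac w{w+1}\Big)^{\kappa}\,.
\end{equation}
The first state is the lowest member of its quartet, so $v=w$. The second is a middle member, so $v=w-1$ and $(n,\kappa)=(2,-1)$. Substituting in (\ref{epm}) gives (\ref{ev}).

\section{Multiplicities and the count at $w=11$}

Let $\zeta$ be the fugacity for $\Ub$, and set $\Delta(\zeta)=\zeta+\zeta^{-1}-\xi-\xi^{-1}$ and
\begin{equation}
F(y,\zeta)=(y+y^{-1}+\zeta+\zeta^{-1})\prod_{m\geq1}\prod_{\pm,\pm}(1+y^{\pm1}\zeta^{\pm1}q^m)\,,\qquad
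W=\prod_{m\geq1}(1-q^m)(1-\xi^2q^m)(1-\xi^{-2}q^m)\,.
\end{equation}
The character of $\mbb F$ is $y\,\Delta(\zeta)F(y,\zeta)/F(-\xi,\zeta)$. That of $\mbb L_p$ is $q^pZ$, with $Z=yF(y,\xi)/\prod_m(1-q^m)$.

The function $yF(y,\zeta)/F(-\xi,\zeta)$ is invariant under $\zeta\to q\zeta$ and has simple poles at $\zeta=\xi^{\pm1}q^m$. Comparing residues, it equals $(Z/W)\sum_{m\in\mbb Z}1/\Delta(q^m\zeta)$ up to a term independent of $\zeta$. Multiplying by $\Delta(\zeta)$ and taking the coefficient of $\zeta^2$ gives
\begin{equation}\label{Mp}
\sum_pq^p\,\text{tr}_{\mbb M_p,\,\Ub=2}\ \xi^{\Ur}=\frac1W\Big[\frac q{1-q^2}-(\xi^2+1+\xi^{-2})\Big(\frac{q^2}{1-q^2}-\frac{q^3}{1-q^3}\Big)\Big]
=q+(\xi^2+2+\xi^{-2})\,q^3+\cdots\,.
\end{equation}
With (\ref{mult}), this gives the size of every multiplet in $\Vb$ and $\Vf$. With (\ref{chL}), it gives $\dim\Vb=8{,}662+1{,}810$ and $\dim\Vf=2{,}749+2{,}749$ at $w=11$, where the two terms come from twists $11$ and $9$. The totals agree with the dimensions quoted by GNP.

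The coefficients of (\ref{mu}) obey $\mu(n+\kappa,-\kappa)=\mu(n,\kappa)$. Those needed at $w=11$ are:
\begin{center}
\begin{tabular}{c|ccccccccccc}
$n$ &0&1&2&3&4&5&6&7&8&9&10\\\hline
$\kappa=0$&1&1&2&4&8&14&26&44&76&125&205\\
$\kappa=1$&0&1&2&4&8&15&27&47&80&133&\\
$\kappa=2$&0&0&1&2&5&9&18&32&57&&\\
$\kappa=3$&0&0&0&0&1&3&6&13&&&\\
$\kappa=4$&0&0&0&0&0&0&1&&&&
\end{tabular}
\end{center}
Listing the contributions in order of increasing $d$, we obtain
\begin{align}
D(10,10)&=710+599+2\cdot361+143+34=2{,}208\,,\nonumber\\
D(8,10)&=110+193+2\cdot235+193+110=1{,}076\,,\\
D_0&=(19+54)+2\,(26+19)+(8+1)=172\,,\nonumber
\end{align}
which are the numbers in Eq.~(\ref{match}).

\end{document}
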